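\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\mathrm{st}}

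\begin{document}

\title{Infinitely many Lagrangian fillings by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53D12. Secondary: 53D10, 57K33.}

\begin{abstract}
We give a short proof of the theorems of Casals and Gao on Legendrian torus links: Legendrian loops induce faithful actions of $\PSL(2,\Z)$ and of the mapping class group $M_{0,4}$ on functions on the sheaf moduli of $\La(3,6)$ and $\La(4,4)$, and $\La(n,m)$ has infinitely many exact Lagrangian fillings if $n=3$ and $m\geq6$, or $4\leq n\leq m$. Once sheaves are described by flags, all three results follow from the study of one $2\times2$ matrix. No cluster algebras, webs or holomorphic curves are used.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the main results of R.~Casals and H.~Gao \cite{CG} by an argument in linear algebra. A sheaf on the Legendrian torus link $\La(3,6)$ or $\La(n,n)$ is a cycle of pairwise adjacent opposite flags. Projecting a plane once around this cycle gives a $2\times 2$ matrix $T$. The trace of $T$ detects the modular group, and the action of $T$ on a projective line distinguishes infinitely many fillings.

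\subsection{Context} The first Legendrian links with infinitely many exact Lagrangian fillings were found in \cite{CG}. There, faithfulness is proven with $\mathrm{SL}_3$-webs and with Fraser's results \cite{Fraser} on the cluster structure of $\Gr(4,8)$. The fillings of $\La(3,6)$ and $\La(4,4)$ are distinguished by cluster charts. Larger torus links are then reached through the sheaf--augmentation correspondence and an injectivity theorem for cobordism maps.

Several other routes to infinitely many fillings are now known. Gao, Shen and Weng \cite{GSW} use cluster structures on augmentation varieties and the aperiodicity of Donaldson--Thomas transformations. Casals and Zaslow \cite{CZ}, and later Casals and Gao \cite{CG2}, realize cluster mutations geometrically. Hughes \cite{Hughes} studies Legendrian loops through cluster modular groups. Casals and Ng \cite{CN} avoid cluster algebras, and instead develop cobordism maps for the contact DGA with integer coefficients. See \cite{Casals} for a recent survey.

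\subsection{Main Results} Let $\La(n,m)\subset(S^3,\xi_\st)$ be the maximal-tb positive $(n,m)$-torus link, and $\cL(n,m)$ the space of Legendrian links isotopic to it. Loops in $\cL(n,m)$ act by monodromy on the moduli space $\cM(\La(n,m))$ of framed microlocal rank one sheaves, and so on its regular functions. The following are Theorems 1.1 and 1.2 of \cite{CG}.

\begin{thm}\label{thm:main}
There are based loops $A,B$ in $\cL(3,6)$ and a function $\Delta\in\C[\cM(\La(3,6))]$ such that the action of $\langle[A],[B]\rangle$ on the orbit $\cO(\Delta)$ descends to a faithful action of $\PSL(2,\Z)=\Z_3*\Z_2$, with $A$ and $B$ generating the two factors.
\end{thm}

\begin{thm}\label{thm:main2}
There are based loops $\Xi_1,\Xi_2,\Xi_3$ in $\cL(4,4)$ and a subset $F\subset\C[\cM(\La(4,4))]$ such that the action of $\langle[\Xi_1],[\Xi_2],[\Xi_3]\rangle$ on the orbit $\cO(F)$ descends to a faithful action of the mapping class group $M_{0,4}$ of the four-punctured sphere.
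\end{thm}

\subsection{Lagrangian Fillings} Fillings are embedded, orientable and exact. They are considered up to Hamiltonian isotopies of the ball $(\D^4,\omega_\st)$ with compact support in the interior. The third result is \cite[Corollary 1.5]{CG}.

\begin{thm}\label{thm:fillings}
If $n=3$ and $m\geq6$, or if $4\leq n\leq m$, then $\La(n,m)$ has infinitely many pairwise non-Hamiltonian isotopic Lagrangian fillings.
\end{thm}

We do not revisit the other applications in \cite{CG}, nor the observation there that the fillings are smoothly isotopic.

\subsection{The method and its sources} We use two general facts about sheaves, both stated in Section \ref{sec:sheaves}: their invariance under Legendrian isotopy, and their description by flags. The rest of the proof has two steps.

First, we evaluate $\Delta=\tr T$ at cycles in which each flag is the orthogonal of the previous one for a non-symmetric bilinear form. At these points the loops act on three matrix entries by $(x,y,z)\mapsto(z,x,y)$ and $(x,y,z)\mapsto(y,x,xy-z)$, and faithfulness is a one-line inequality. Second, the sheaves which extend over a certain filling form a Zariski open set that avoids a point of a projective line. If the orbit of the filling were finite, this set would avoid infinitely many points of that line, which is impossible.

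Many ingredients are due to others. The loops are those of \cite{CG} and K\'alm\'an \cite{Kalman}, rewritten in terms of half twists. Their action is Fraser's braid group action \cite{Fraser}; see also \cite{Boalch,GS}. Fraser also found the spherical relation that we verify in Section \ref{sec:M04}, and studied cyclically symmetric configurations \cite{Fraser2}. Our fillings are Demazure weaves \cite{CZ,CGGS}, and the idea of attaching an open set of sheaves to a filling is from \cite{STWZ}. The loop used in Section \ref{sec:fillings} is one of the $\vartheta$-loops of \cite{CN,Hughes}. Mutations of semi-orthonormal bases come from the theory of helices \cite{GR,BP} and Stokes matrices \cite[Appendix F]{Dubrovin}, and the inequality is the classical one for Markov triples. Our contribution is to use these ingredients in the two steps above.

\medskip
\noindent{\bf Organization.} Section \ref{sec:geometry} constructs the loops and the fillings, and Section \ref{sec:sheaves} describes their effect on flags. Sections \ref{sec:PSL}, \ref{sec:M04} and \ref{sec:fillings} prove Theorems \ref{thm:main}, \ref{thm:main2} and \ref{thm:fillings}, respectively.

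\section{The geometric construction}\label{sec:geometry}

\subsection{Legendrian braids} Fix $n\geq3$. A \emph{word} is a positive word in the generators $\s_1,\dots,\s_{n-1}$ of the braid group $B_n$. We write $u\approx v$ if two words differ by braid relations, commutations included. Let $u^*$ be obtained from $u$ by $\s_i\mapsto\s_{n-i}$, and let $\Om$ be a reduced word for the longest permutation. We use the following standard facts.
\begin{itemize}
\item[-] Two reduced words for the same permutation satisfy $u\approx v$. In particular $\Om^*\approx\Om$.
\item[-] Every reduced word $u$ has a completion $uv\approx\Om$, and then $vu^*\approx\Om$. In particular, $\Om$ can be made to begin, or to end, with any given letter.
\item[-] $(\s_1\cdots\s_{n-1})^n\approx\Om^2$, and this element is central in $B_n$.
\end{itemize}

A word $\beta$ determines a front in $S^1\times\R$, the graph of an $n$-valued function $f(\theta)$. The letter $\s_i$ is a crossing of the $i$th and $(i+1)$th sheets from the bottom. Write $\R^4=T^*\R^2$, with coordinates $(\bx,\xi)$, polar coordinates $(r,\theta)$ for $\bx$, and radial Liouville form $\lambda=\xi\cdot d\bx-\frac12d(\xi\cdot\bx)$. The graph of $d(r^2f(\theta))$ is the cone over a Legendrian link $\La(\beta)\subset S^3$.

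This link is the satellite of $\beta$ along the standard unknot $\{\xi=0\}\cap S^3$. Indeed, on the hypersurface $\{r=1\}$, with $\xi=2z\,dr+p\,d\theta$, the form $\lambda$ restricts to the contact form $p\,d\theta-dz$ of $J^1S^1$. The torus link $\La(n,m)$ is $\La((\s_1\cdots\s_{n-1})^{n+m})$. Thus, after braid moves,
$$\La(3,6)=\La(\Om^6),\qquad \La(n,n)=\La(\Om^4).$$

\subsection{Reductions} A \emph{reduction} of a word is a finite sequence of the following moves:
\begin{itemize}
\item[(i)] a braid relation;
\item[(ii)] a cyclic shift $\s_iw\to w\s_i$;
\item[(iii)] a contraction $\s_i\s_i\to\s_i$.
\end{itemize}
The first two are Legendrian isotopies. Choose generic linear functions $h_1,\dots,h_n$ on $\R^2$, and let $\beta_0$ be the word of their restrictions to the unit circle. Any two of them cross once on each half circle, so $\beta_0\approx\Om^2$. A reduction is \emph{complete} if it ends at $\beta_0$.

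\begin{lemma}\label{lem:delete}
For any word $\gamma$ and $j\geq1$, the word $\Om^j\gamma$ reduces to $\Om^j$. If $j\geq2$, it has a complete reduction.
\end{lemma}

\begin{proof}
Make the last $\Om$ end with the first letter of $\gamma$, contract, and repeat. For the second claim, apply the first to $\Om^2(\Om^{j-2}\gamma)$.
\end{proof}

\subsection{Legendrian Loops} Let $u$ be a reduced word, with $uv\approx\Om$. The Legendrian loop $\vartheta_u$ of $\La(\Om^{2k})$ is
\begin{equation}\label{eq:loop}
\Om^{2k}\approx\big((uv)(u^*v^*)\big)^k\longrightarrow\big((vu^*)(v^*u)\big)^k\approx\Om^{2k}.
\end{equation}
The arrow moves the initial $u$ to the end by cyclic shifts. The other two steps take place inside each of the $2k$ blocks. The loops in Theorems \ref{thm:main} and \ref{thm:main2} are
$$A=\vartheta_{\s_2\s_1},\quad B=\vartheta_{\s_1\s_2\s_1}\quad(n=k=3),\qquad\qquad\Xi_i=\vartheta_{\s_i}\quad(n=4,\ k=2).$$

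\subsection{The filling of a complete reduction}\label{ssec:filling} Let $R$ be a complete reduction of $\beta$. Read backwards, it gives a family of fronts $f_t(\theta)$, which is the front of $h_1,\dots,h_n$ for $t\leq0$ and the front of $\beta$ for $t\geq1$. At a contraction, placed at $(\theta_0,t_0)$, the two sheets involved have the local form
$$z_0\pm\kappa\operatorname{Re}\zeta^{3/2},\qquad \zeta=(t-t_0)+\sqrt{-1}\,(\theta-\theta_0),\quad\kappa>0.$$
These sheets cross once for $t<t_0$ and twice for $t>t_0$. They are the front of a smooth Legendrian surface, with coordinate $\zeta^{1/2}$. This is the trivalent vertex of \cite{TZ,CZ}.

Choose $\varrho$ with $\varrho'>0$, $\varrho(r)=r$ near $0$ and $\varrho(r)=r^2$ for $r\geq1$. For $\varepsilon>0$, consider the $n$-valued function on the plane
$$\Phi(r,\theta)=\varrho(r)\,f_{\varepsilon\log r}(\theta).$$
Let $\widetilde L_R\subset J^1\R^2$ be its $1$-jet graph and $L_R\subset T^*\R^2$ the graph of $d\Phi$.

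\begin{lemma}\label{lem:embedded}
For small $\varepsilon$, the surface $L_R$ is an embedded orientable exact Lagrangian, equal to the cone over $\La(\beta)$ outside a compact set.
\end{lemma}

\begin{proof}
The surface $L_R$ is the projection of a Legendrian, so it is an immersed exact Lagrangian. It is a branched cover of the plane, so it is orientable. Its double points are the critical points of differences of two sheets of $\Phi$. There are none for $r\leq1$, as the $h_i$ are distinct and $\varrho'>0$.

For $r\geq1$, let $g(\theta,t)$ be a difference of two sheets of $f_t$. A critical point of $r^2g$ satisfies
$$\partial_\theta g=0,\qquad 2g+\varepsilon\,\partial_tg=0.$$
Away from the local models, $g$ and $\partial_\theta g$ have no common zero. By compactness there is no solution there for small $\varepsilon$. In a local model, $g=2\kappa\operatorname{Re}\zeta^{3/2}$ with $\zeta\neq0$. The first equation forces $\zeta$ to be real and positive. Then $g$ and $\partial_tg$ are non-zero and have the same sign, so the second equation fails.
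\end{proof}

After a dilation of $\R^4$, the surface $L_R$ is conical near and outside $S^3$, and so it is a filling of $\La(\beta)$ in $\D^4$. A dilation changes the front only by the diffeomorphism $(\bx,z)\mapsto(c\bx,c^2z)$, and we omit it from the notation.

\section{Microlocal Legendrian Invariants}\label{sec:sheaves}

\subsection{Two facts about sheaves} Let $\Sigma$ be a manifold, and identify $J^1\Sigma$ with the downward codirections of $\Sigma\times\R$. For a Legendrian $\La\subset J^1\Sigma$, let $\Sh(\La)$ consist of the complexes of sheaves of $\C$-vector spaces on $\Sigma\times\R$ with singular support at infinity in $\La$ and microlocal rank one in degree $0$, which are zero for $z\ll0$ and constant for $z\gg0$.

\begin{thm}[{\cite[Theorem 3.7, Proposition 3.12]{GKS}, \cite[Theorem 4.1]{STZ}}]\label{thm:GKS}
Let $\La_s$, $s\in[0,1]$, be a Legendrian isotopy which is stationary outside a compact set. Each object of $\Sh(\La_0)$ extends uniquely to a sheaf on $\Sigma\times\R\times[0,1]$ with singular support on the trace of the isotopy. Restriction to $s=1$ gives an equivalence $\Sh(\La_0)\to\Sh(\La_1)$, which does not change sheaves outside a compact subset of $\Sigma\times\R$.\hfill$\Box$
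\end{thm}

This equivalence is the \emph{monodromy} of the isotopy. Let $V=\C^n$. We write $G^i$ for the $i$-dimensional subspace of a complete flag $G$ in $V$, and $G\xrightarrow{\s_i}G'$ if $G$ and $G'$ differ exactly in dimension $i$.

\begin{thm}[{\cite[Section 6]{STZ}, \cite{TZ}, \cite[Theorem 5.3]{CZ}}]\label{thm:flags}
Let $\La$ be given by the front of a word over a circle, or of a reduction over an annulus $\Sigma$. Up to isomorphism and the action of $\GL(V)$, an object of $\Sh(\La)$ is a choice of flag in $V$ for each region of $\Sigma$ cut out by the crossings, such that $G\xrightarrow{\s_i}G'$ across each crossing $\s_i$. The stalk at a point above exactly $i$ sheets is $G^i$.\hfill$\Box$
\end{thm}

\subsection{Chains of flags} A \emph{chain} of type $\s_{i_1}\cdots\s_{i_l}$ is a sequence of $l+1$ flags related by these letters in order. Let $X(\beta)$ be the variety of closed chains of type $\beta$.

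By the Bruhat decomposition, a chain of reduced type is determined algebraically by its two ends, and the pairs of ends that occur depend only on the permutation. For $\Om$ they are the \emph{opposite} pairs, those with $G^i\cap G'^{\,n-i}=0$ for all $i$. Such a pair splits $V$ into the lines
$$E_i=G^i\cap G'^{\,n+1-i},\qquad G^i=E_1+\dots+E_i.$$
The chain from $G$ to $G'$ is obtained from the list $(E_1,\dots,E_n)$ by exchanging the entries in positions $i$ and $i+1$ at each letter $\s_i$. For a reduced word $u$, let $[G,G']_u$ be the flag reached after $u$. For instance,
\begin{equation}\label{eq:step}
[G,G']_{\s_i}\ \text{ is $G$ with $G^i$ replaced by }\ G^{i-1}+(G^{i+1}\cap G'^{\,n-i}).
\end{equation}

Each move transports closed chains. A braid relation keeps the flags at the two ends of the subword, and these determine the new intermediate flags. A cyclic shift moves the base point. A contraction forgets the middle flag in $G\xrightarrow{\s_i}G'\xrightarrow{\s_i}G''$, and is defined exactly when $G\neq G''$. It is surjective, since a projective line has more than two points. Thus a reduction $R$ from $\beta$ to $\beta'$ gives a \emph{surjective} morphism
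$$\varphi_R:U_R\longrightarrow X(\beta'),\qquad U_R\subset X(\beta)\ \text{ Zariski open}.$$
By Theorem \ref{thm:flags}, the sheaf of $p\in X(\beta)$ extends over the annulus of $R$ if and only if $p\in U_R$, and it then restricts to $\varphi_R(p)$ on the other boundary. If $R$ has no contractions, then $\varphi_R$ is an isomorphism, and it is the monodromy of Theorem \ref{thm:GKS}.

\begin{prop}\label{prop:invariance}
Let $R,R'$ be complete reductions of $\beta$. If $L_R$ and $L_{R'}$ are Hamiltonian isotopic, then $U_R=U_{R'}$.
\end{prop}

\begin{proof}
We claim that $p\in U_R$ if and only if the sheaf of $p$, placed over a large circle, extends to an object of $\Sh(\widetilde L_R)$. An extension over the plane restricts to one over the annulus of $R$, which gives one implication. Conversely, let $p\in U_R$ and extend its sheaf inwards to $r=1$. The chain there has type $\beta_0$, a product of two reduced words for the longest permutation. Hence all its flags come from a single splitting $V=\bigoplus E_i$. The sheaf is then $\bigoplus E_i\otimes\C_{\{z>\Phi_i\}}$, where the $\Phi_i$ are the $n$ smooth sheets of $\Phi$ over the unit disk. This formula extends it over the disk, proving the claim.

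A compactly supported Hamiltonian isotopy from $L_R$ to $L_{R'}$ lifts to a Legendrian isotopy of $\widetilde L_R$ which is stationary outside a compact set. It ends at a lift of $L_{R'}$ that agrees with $\widetilde L_{R'}$ at infinity. This lift is $\widetilde L_{R'}$, because $L_{R'}$ has no closed components. By Theorem \ref{thm:GKS}, the same sheaves over a large circle extend to $\widetilde L_R$ and to $\widetilde L_{R'}$.
\end{proof}

\subsection{The monodromy of the loops} Recording the flags at the ends of the blocks identifies $X(\Om^{2k})$ with
$$X_k=\{(G_j)_{j\in\Z/2k}:\ G_j\text{ and }G_{j+1}\text{ are opposite for all }j\}.$$
This is an open subset of a product of flag varieties, so it is irreducible.

\begin{prop}\label{prop:action}
The monodromy of $\vartheta_u$ sends $p=(G_j)$ to $p\cdot u=(G_j')$, where
$$G_j'=[G_j,G_{j+1}]_u\quad(j\text{ even}),\qquad G_j'=[G_j,G_{j+1}]_{u^*}\quad(j\text{ odd}).$$
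These maps define a right action of $B_n$ on $X_k$ commuting with $\GL(V)$, and $p\cdot\Om=(G_{j+1})_j$.
\end{prop}

\begin{proof}
In \eqref{eq:loop}, the moves inside the blocks keep the flags at their ends. After the shift, each new block begins at the flag reached after $u$, or $u^*$, in the old block. This proves the formula, and $u=\Om$ gives the last claim.

Suppose that $uu'$ is reduced, with $uu'v\approx\Om$. The even blocks of $p\cdot u$ can be written as $u'vu^*$. The flag reached there after $u'$ is the one reached after $uu'$ in the old block, and likewise for odd blocks. Hence $(p\cdot u)\cdot u'=p\cdot(uu')$. The point $p\cdot u$ depends only on the permutation of $u$, and both sides of each braid relation are reduced. So the braid relations hold.
\end{proof}

We let $h\in B_n$ act on functions by $(h\psi)(p)=\psi(p\cdot h)$.

\begin{remark}\label{rmk:framing}
Forgetting the framing maps $\cM(\La(\Om^{2k}))$ onto $X_k/\GL(V)$, compatibly with monodromy. Therefore the $\GL(V)$-invariant regular functions on $X_k$ embed equivariantly in $\C[\cM(\La(\Om^{2k}))]$. All our functions are of this kind, so framings play no further role.

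As in \cite{CG}, we compute with fronts in the cylinder. For the planar front of the satellite, the same flags are read along vertical segments through the braid \cite[Section 6]{STZ}. The flag on a moving segment is constant as long as no crossing passes through it. This is all that is used to find the formula in Proposition \ref{prop:action}, so the formula holds in that model too.\hfill$\Box$
\end{remark}

\section{The $\PSL(2,\Z)$ representation for $\La(3,6)$}\label{sec:PSL}

From now on, either $(n,k)=(3,3)$, or $n\geq4$ and $k=2$. We treat all these cases together, since Sections \ref{sec:M04} and \ref{sec:fillings} use the same computation.

\subsection{The matrix $T$} For $p=(G_j)\in X_k$, set
$$P_j=G_j^2\quad(j\text{ even}),\qquad Q_j=G_j^{n-2}\quad(j\text{ odd}).$$
For $j$ odd we have $V=P_{j-1}\oplus Q_j=P_{j+1}\oplus Q_j$. So projection along $Q_j$ is an isomorphism $\pi_j:P_{j+1}\to P_{j-1}$. Define
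$$T=\pi_1\pi_3\cdots\pi_{2k-1}\in\GL(P_0),\qquad\Delta=\tr T.$$
The function $\Delta$ is regular and $\GL(V)$-invariant. The element $\Om^2$ shifts the indices by two, which conjugates $T$. Since $\Om^2$ is central,
\begin{equation}\label{eq:center}
\Om^2\text{ fixes every function in the $B_n$-orbit of }\Delta.
\end{equation}

\subsection{Cycles of orthogonal flags} Let $\chi$ be a non-degenerate bilinear form on $V$, not assumed symmetric. Its \emph{Serre operator} $S$ is defined by $\chi(Sv,w)=\chi(w,v)$. Applying this identity twice shows that $S$ preserves $\chi$. For a subspace $W$ and a flag $G$, put
$$W^\perp=\{v:\chi(v,w)=0\text{ for all }w\in W\},\qquad(G^\perp)^i=(G^{n-i})^\perp.$$
Then $W^{\perp\perp}=SW$.

A basis $e=(e_1,\dots,e_n)$ is \emph{semi-orthonormal} if its Gram matrix $C=(\chi(e_i,e_j))$ is upper triangular with ones on the diagonal. In such a basis $S=(C^\top)^{-1}C$. We attach to $e$ the triple
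$$(x,y,z)=\big(\chi(e_1,e_2),\,\chi(e_2,e_3),\,\chi(e_1,e_3)\big),$$
and the sequence $p(e)=(G_j)$ given by $G_0^i=\langle e_1,\dots,e_i\rangle$ and $G_{j+1}=G_j^\perp$.

\begin{prop}\label{prop:forms}
Suppose that $S^k=1$ and that $e$ is semi-orthonormal.
\begin{itemize}
\item[(i)] We have $p(e)\in X_k$ and $p(e)\cdot\s_i=p(e')$. Here $e'$ is the semi-orthonormal basis obtained by
$$(e_i,e_{i+1})\longmapsto\big(e_{i+1},\ \chi(e_i,e_{i+1})e_{i+1}-e_i\big).$$
\item[(ii)] At $p(e)$, the matrix $T$ is the $k$th power of the Serre operator of $\chi|_{P_0}$. If $x=2\cosh t$, its eigenvalues are $(-1)^ke^{\pm2kt}$.
\end{itemize}
Moreover, such $\chi$ and $e$ exist with $(x,y,z)=(\sqrt6,\sqrt6,3)$ if $n=3$, and with $(x,y,z)=(3,3,7)$ if $n\geq4$.
\end{prop}

We first deduce Theorem \ref{thm:main}, and then prove the proposition.

\subsection{The Faithful $\PSL(2,\Z)$-Action} Let $B_3=\langle\s_1,\s_2\rangle\subset B_n$, and put $a=\s_2\s_1$ and $b=\s_1\s_2\s_1$. Recall that $B_3=\langle a,b\mid a^3=b^2\rangle$, that $b^2$ generates its center, and that the quotient by the center is $\Z_3*\Z_2=\PSL(2,\Z)$.

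\begin{cor}\label{cor:faithful}
An element of $B_3$ which fixes every function in the $B_3$-orbit of $\Delta$ is a power of $b^2$.
\end{cor}

\begin{proof}
The operations $e\mapsto e'$ are bijections of the set of semi-orthonormal bases. On triples they give
$$(x,y,z)\cdot\s_1=(x,xy-z,y),\qquad(x,y,z)\cdot\s_2=(z,y,yz-x),$$
and hence
$$(x,y,z)\cdot a=(z,x,y),\qquad(x,y,z)\cdot b=(y,x,xy-z).$$
So the action on triples factors through $\Z_3*\Z_2$.

Call a real triple \emph{good} if $2<x,y<z$. Both triples in Proposition \ref{prop:forms} are good. Applying $a^{\pm1}$ to a good triple gives a triple $(x,y,z)$ with entries greater than $2$ and $z<M:=\max(x,y)$. For this triple,
$$xy-z>2M-M=M.$$
Therefore $a^{\pm1}b$ takes a good triple to a good triple with a strictly larger maximum.

Let $N$ be the kernel of the action of $B_3$ on the orbit of $\Delta$, and suppose that its image in $\Z_3*\Z_2$ is non-trivial. This normal subgroup then contains a word
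$$w=(a^{\pm1}b)(a^{\pm1}b)\cdots(a^{\pm1}b)$$
with at least one factor. Indeed, every non-trivial element is conjugate to such a word, to $a^{\pm1}$ or to $b$, and a normal subgroup containing $a$ or $b$ contains $(ab)^6$. Choose $h\in N$ over $w$, and a basis $e$ with a good triple. Then $p(e)\cdot h=p(e'')$, where the triple of $e''$ is good and different from that of $e$.

By Proposition \ref{prop:forms}(ii), $\Delta(p(e))=(-1)^k2\cosh(2kt)$ is an injective function of $x\in(2,\infty)$. Thus the values of $\Delta$, $a\Delta$ and $a^2\Delta$ determine a good triple. One of these functions takes different values at $p(e)$ and $p(e)\cdot h$, contradicting $h\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=k=3$. The loops $A$ and $B$ act as the generators $a$ and $b$ of $B_3$, and $b^2=\Om^2$. By \eqref{eq:center} and Corollary \ref{cor:faithful}, the kernel of the action of $B_3$ on $\cO(\Delta)$ is exactly $\langle b^2\rangle$.
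\end{proof}

\subsection{Proof of Proposition \ref{prop:forms}} (i) We have $(G_0^i)^\perp=\langle e_{i+1},\dots,e_n\rangle$. So $G_0$ and $G_1$ are opposite, with $E_i=\langle e_i\rangle$. The operation $\perp$ preserves opposite pairs, and $G_{j+2}=SG_j$. Since $S^k=1$, we get $p(e)\in X_k$.

The operation $\perp$ also turns chains of type $u$ into chains of type $u^*$, so
$$[G^\perp,G'^\perp]_{u^*}=([G,G']_u)^\perp.$$
By Proposition \ref{prop:action}, each flag of $p(e)\cdot\s_i$ is therefore again the orthogonal of the previous one. The zeroth flag is that of the basis $e$ with $e_i$ and $e_{i+1}$ exchanged, which is the flag of $e'$. Finally, put $c=\chi(e_i,e_{i+1})$ and $v=ce_{i+1}-e_i$. Then $\chi(v,e_{i+1})=0$ and $\chi(v,v)=1$, so $e'$ is semi-orthonormal.

(ii) Write $P=P_0=\langle e_1,e_2\rangle$, so that $P_2=SP$ and $Q_1=P^\perp$. For $v,w\in P$,
$$\chi(\pi_1Sv,w)=\chi(Sv,w)=\chi(w,v).$$
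Thus $\pi_1S$ is the Serre operator $S_P$ of $\chi|_P$. As $\pi_{2j+1}=S^j\pi_1S^{-j}$, we obtain $T=(\pi_1S)^kS^{-k}=S_P^k$. The matrix
$$S_P=\begin{pmatrix}1&x\\-x&1-x^2\end{pmatrix}$$
has determinant $1$ and trace $2-x^2=-2\cosh2t$, which gives the eigenvalues.

It remains to exhibit the forms. For $n=3$, the formula $S=(C^\top)^{-1}C$ gives
$$\det S=1,\qquad\tr S=\tr S^{-1}=3-x^2-y^2-z^2+xyz.$$
This trace vanishes at $(\sqrt6,\sqrt6,3)$, so $S^3=1$ by the Cayley--Hamilton theorem. For $n=4$, take
$$C=\begin{pmatrix}1&3&7&s\\0&1&3&0\\0&0&1&-s\\0&0&0&1\end{pmatrix},\qquad s=\sqrt{-5}.$$
The rows of $C+C^\top$ satisfy $r_3=3r_2-r_1$ and $5r_4=s(3r_2-2r_1)$. The Pfaffian of $C-C^\top$ is $-3s+3s=0$. So both matrices $S\pm1=(C^\top)^{-1}(C\pm C^\top)$ have rank at most $2$. Their kernels span $V$, and hence $S^2=1$. For $n>4$, add an identity block to $C$.\hfill$\Box$

\section{The $M_{0,4}$ representation for $\La(4,4)$}\label{sec:M04}

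Let $n=4$ and $k=2$. We use three classical facts about $M_{0,4}$; see \cite[Theorem 4.5]{Birman} and \cite[Section 4.2]{FM}.
\begin{itemize}
\item[-] It is the quotient of $B_4$ by the relations $\Om^2=1$ and $J=1$, where $J=\s_1\s_2\s_3\s_3\s_2\s_1$.
\item[-] The subgroup fixing all four punctures is generated by $\s_1^2$ and $\s_2^2$.
\item[-] The element $b^2$ is trivial in $M_{0,4}$, as it is the twist about a curve bounding a once-punctured disk.
\end{itemize}

To detect the permutation of the punctures we use microlocal monodromies. Write $\gr_iG=G^i/G^{i-1}$. If $G\xrightarrow{\s_i}G'$, the inclusions induce isomorphisms $\gr_iG\cong\gr_{i+1}G'$ and $\gr_iG'\cong\gr_{i+1}G$, and the other graded pieces agree. So a chain transports a line along each strand. The braid $\Om^4$ is pure, and we let $\mu_i\in\C^*$ be the holonomy of $\gr_iG_0$ around the circle. These are $\GL(V)$-invariant regular functions on $X_2$. Set
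$$F=\{\Delta,\mu_1,\mu_2,\mu_3,\mu_4\}.$$

\begin{prop}\label{prop:mu}
The four functions $\mu_i$ are distinct, and $B_4$ permutes them through the projection $B_4\to S_4$.
\end{prop}

\begin{prop}\label{prop:sphere}
For every $p\in X_2$, the points $p$ and $p\cdot J$ lie in the same $\GL(V)$-orbit.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The loop $\Xi_i$ acts as $\s_i$. By \eqref{eq:center} and the two propositions, $\Om^2$ and $J$ act trivially on $\cO(F)$. So the action descends to $M_{0,4}$. An element of its kernel fixes each $\mu_i$, and hence each puncture. It is therefore represented by an element of $B_3$. By Corollary \ref{cor:faithful} this element is a power of $b^2$, which is trivial in $M_{0,4}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mu}} Across a block from $G$ to $G'$, the transport is $\gr_iG\cong E_i\cong\gr_{5-i}G'$, for any choice of reduced word. So moves inside the blocks do not change the holonomies. Moving the base point past $\s_i$ exchanges the labels of the strands $i$ and $i+1$. Thus $\s_i$ exchanges $\mu_i$ and $\mu_{i+1}$, and fixes the other two.

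By this symmetry, it suffices to find a point where $\mu_1\neq\mu_4$. Write $V=\C^2\oplus\langle v,w\rangle$, choose distinct lines $l_0,l_1,l_2,l_3\subset\C^2$, and put
$$G_j=\big(l_j\subset\C^2\subset\C^2+\langle v\rangle\big)\ \ (j=0,2),\qquad G_j=\big(\langle w\rangle\subset\langle v,w\rangle\subset\langle v,w\rangle+l_j\big)\ \ (j=1,3).$$
Then $\mu_4=1$. The holonomy $\mu_1$ is the projection $l_0\to l_2$ along $l_1$, followed by the projection $l_2\to l_0$ along $l_3$. This is a cross-ratio of four distinct lines, so it is not $1$.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:sphere}} Put $\ell_j=G_j^1$ for $j$ even and $H_j=G_j^3$ for $j$ odd. We have $J=cc^*$ with $c=\s_1\s_2\s_3$. The words $c$ and $c^*$ reorder the lines as $(E_2,E_3,E_4,E_1)$ and $(E_4,E_1,E_2,E_3)$, so for $1\leq i\leq 3$
$$[G,G']_c^i=G^{i+1}\cap G'^{\,3},\qquad[G,G']_{c^*}^i=G^{i-1}+G'^{\,1}.$$
Applying Proposition \ref{prop:action} twice, we find that $J$ acts by
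\begin{equation}\label{eq:J}
G_j^i\mapsto(G_j^i\cap H_{j+1})+\ell_{j+2}\ \ (j\text{ even}),\qquad G_j^i\mapsto(G_j^i+\ell_{j+1})\cap H_{j+2}\ \ (j\text{ odd}).
\end{equation}
Choose generators $v_0\in\ell_0$ and $v_2\in\ell_2$. Choose linear forms $\alpha_1,\alpha_3$ with kernels $H_1,H_3$, such that $\alpha_1(v_0)=\alpha_3(v_2)=1$. Define
$$g(v)=v-\alpha_1(v)v_0-\alpha_3(v)v_2.$$
On $H_1$, the map $g$ is the projection onto $H_3$ along $\ell_2$. On $H_3$, it is the projection onto $H_1$ along $\ell_0$. It exchanges $\ell_0$ and $\ell_2$, because $\alpha_3(v_0)$ and $\alpha_1(v_2)$ are non-zero. Its image contains $H_3+\ell_2=V$, so it is invertible.

For $j$ odd, $G_j^i\subset H_j$, so $g(G_j^i)$ is the subspace in \eqref{eq:J}. For $j$ even, the same follows from $G_j^i=(G_j^i\cap H_{j+1})\oplus\ell_j$. Hence $p\cdot J=g(p)$.\hfill$\Box$

\section{Infinitely many fillings}\label{sec:fillings}

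We return to general $(n,k)$, that is, $(3,3)$ or $(n,2)$ with $n\geq4$. Theorem \ref{thm:fillings} follows from one statement about $X_k$.

\begin{prop}\label{prop:orbit}
There is a complete reduction $R_0$ of $\Om^{2k}$ such that, for $U=U_{R_0}$, the sets $U\cdot\s_1^{j}$, $j\in\Z$, are pairwise distinct.
\end{prop}

\subsection{Proof of Theorem \ref{thm:fillings}} In the range of the theorem we have $n+m\geq nk$. Hence $\La(n,m)=\La(\Om^{2k}\gamma)$ for some word $\gamma$. By Lemma \ref{lem:delete}, there is a reduction $R$ from $\Om^{2k}\gamma$ to $\Om^{2k}$. For $j\geq1$, let $R_j$ be the complete reduction which performs $R$, then the loop $\vartheta_{\s_1}$ a total of $j$ times, and then $R_0$. We have
$$U_{R_j}=\varphi_R^{-1}(U\cdot\s_1^{-j}).$$
These sets are pairwise distinct, because $\varphi_R$ is surjective. By Proposition \ref{prop:invariance}, no two of the fillings $L_{R_j}$ are Hamiltonian isotopic.\hfill$\Box$

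\subsection{Proof of Proposition \ref{prop:orbit}} For $p\in X_k$, put $\ell=G_0^1\subset P_0$. The two lines
$$N_\pm=G_0^3\cap Q_{\pm1}$$
lie in the three-dimensional space $G_0^3$, and not in $P_0$. On the open set $X^\circ=\{N_+\neq N_-\}$ they define a second line in $P_0$,
$$q=(N_++N_-)\cap P_0.$$

\smallskip
\emph{Step 1: The set $U$ avoids $\ell=q$.} Make the block before $G_0$ end with $\s_2$, and the block after $G_0$ begin with $\s_2$. Let $R_0$ start by contracting these two letters. Up to cyclic shifts and braid relations, the result is $\Om^{2k-1}$ followed by a word. So Lemma \ref{lem:delete} completes $R_0$. The set $U$ is open, and it is non-empty because $\varphi_{R_0}$ is surjective.

By \eqref{eq:step}, the two flags next to $G_0$ have planes $\ell+N_-$ and $\ell+N_+$. The contraction requires these planes to differ. They coincide if $N_+=N_-$, and also if $\ell\subset N_++N_-$. Thus
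\begin{equation}\label{eq:avoid}
U\subset X^\circ,\qquad\text{and}\qquad\ell\neq q\ \text{ at every point of }U.
\end{equation}

\smallskip
\emph{Step 2: The element $\s_1^{2k}$ fixes $T$ and $q$, and sends $\ell$ to $T\ell$.} By \eqref{eq:step}, the only changes made by $\s_1$ are
$$G_j^1\mapsto P_j\cap G_{j+1}^{n-1}\quad(j\text{ even}),\qquad G_j^{n-1}\mapsto Q_j+G_{j+1}^1\quad(j\text{ odd}).$$
So $\s_1$ preserves all $P_j$, all $Q_j$ and $G_0^3$, and with them $T$ and $q$. For $j$ even, $\s_1^2$ replaces $G_j^1$ by $P_j\cap(Q_{j+1}+G_{j+2}^1)=\pi_{j+1}G_{j+2}^1$. Repeating this $k$ times replaces $\ell$ by $T\ell$.

\smallskip
\emph{Step 3: At some point of $U$, the $T$-orbit of $q$ is infinite.} First consider the point $p(e)$ provided by Proposition \ref{prop:forms}. There $N_+=\langle e_3\rangle$. Since $Q_{-1}^\perp=P_0$, the line $N_-$ consists of the vectors of $G_0^3$ annihilated by $\chi(w,\cdot)$ for all $w\in P_0$. Hence
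$$N_-=\langle e_3-v\rangle,\qquad v=(z-xy)e_1+ye_2.$$
So $p(e)\in X^\circ$ and $q=\langle v\rangle$. The number $\chi(v,v)=\chi(v,e_3)=y^2+z^2-xyz$ equals $-3$ if $n=3$, and $-5$ if $n\geq4$. For $s\geq1$, the map $T^s$ preserves $\chi|_{P_0}$ and has no eigenvalue $\pm1$, by Proposition \ref{prop:forms}(ii). Its eigenvectors are therefore isotropic, and $T^sq\neq q$.

It follows that each condition $T^sq=q$, $s\geq1$, defines a proper closed subset of the irreducible variety $X^\circ$. Countably many such subsets cannot cover the non-empty open set $U$. This gives a point $p\in U$ as required.

\smallskip
\emph{Step 4: Conclusion.} Suppose that two of the sets $U\cdot\s_1^j$ coincide. Then $U$ is invariant under $\s_1^{2ks}$ for some $s\geq1$. Take $p$ as in Step 3. For $l\in\mathbb P(P_0)$, let $p_l$ be obtained from $p$ by replacing $G_0^1$ with $l$. This does not change $T$ or $q$.

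The set of $l$ with $p_l\in U$ is open and non-empty in the projective line $\mathbb P(P_0)$, so its complement is finite. The $T$-orbit of $q$ is infinite, so $p_l\in U$ for some $l=T^{-si}q$ with $i\geq1$. By invariance, $p_l\cdot\s_1^{2ksi}\in U$. By Step 2, this point has $\ell=T^{si}l=q$, which contradicts \eqref{eq:avoid}.\hfill$\Box$

\end{document}
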